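\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathcal W}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Stability of martingale optimal transport: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Backhoff-Veraguas and Pammer proved that, on the real line, limits of optimal martingale couplings are again optimal. The existing approaches to this property rest on delicate exchanges of mass which repair the barycenters of a perturbed coupling.

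We give a short proof of their theorem, under its original hypotheses, in which no barycenter needs repair. We lower the potential function of each conditional law by a constant, take the maximum with the potential of a Dirac mass, and apply Strassen's theorem once. Neither a monotonicity principle nor the irreducible decomposition is used. The construction also recovers the approximation of martingale couplings in adapted Wasserstein distance.

\medskip
\noindent\emph{Keywords: martingale transport, stability, potential functions, convex order.}
\end{abstract}
\maketitle

\section{Introduction and main results}

Write $\mathcal P_r(\R^d)$ for the probability measures on $\R^d$ with finite $r$-th moment, $\W_r$ for the Wasserstein distance, and $\eta(f)$ for $\int f\,d\eta$. For $\mu,\nu\in\mathcal P_1(\R)$, let $\Pi_M(\mu,\nu)$ consist of the couplings $\pi(dx,dy)=\mu(dx)\,\pi_x(dy)$ of $\mu$ and $\nu$ such that $\pi_x$ has mean $x$ for $\mu$-a.e.\ $x$. Martingale optimal transport with cost $c\colon\R^2\to[0,\infty)$ is the problem
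\begin{equation}\tag{MOT}\label{MOT}
	V_c(\mu,\nu):=\inf_{\pi\in\Pi_M(\mu,\nu)}\pi(c).
\end{equation}
An ordinary coupling can be carried over to nearby marginals by gluing. This operation destroys the martingale property, which is what makes the stability of \eqref{MOT} difficult.

\subsection{Stability of martingale optimal transport}

Our purpose is to give a simple proof of the main theorem of Backhoff-Veraguas and Pammer \cite[Theorem 1.1]{BaPa22}, which settled a question of Alfonsi, Corbetta and Jourdain \cite{AlCoJo17}, and of its corollary. The separate results of \cite{BaPa22} on weak transport are not considered here.

\begin{theorem}[MOT Stability]\label{thm:main}
	Suppose that $\mu_k\to\mu$ and $\nu_k\to\nu$ in $(\mathcal P_1(\R),\W_1)$, and that the continuous functions $c_k\colon\R^2\to[0,\infty)$ converge uniformly to $c$, where
	\[
		c(x,y)\le a(x)+b(y)\quad\text{for some }a\in L^1(\mu),\ b\in L^1(\nu).
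	\]
	Let $\pi^k\in\Pi_M(\mu_k,\nu_k)$ attain $V_{c_k}(\mu_k,\nu_k)$, and assume $\limsup_k\pi^k(c_k)<\infty$. Then every weak accumulation point of $\{\pi^k\}_k$ lies in $\Pi_M(\mu,\nu)$ and attains $V_c(\mu,\nu)$. If only one coupling attains this value, the whole sequence converges weakly to it.
\end{theorem}

\begin{corollary}\label{cor:value}
	Let $r\ge1$, and suppose that $\mu_k\to\mu$ and $\nu_k\to\nu$ in $(\mathcal P_r(\R),\W_r)$, with $\mu_k$ below $\nu_k$ in convex order. If the continuous functions $c_k\colon\R^2\to[0,\infty)$ converge uniformly to $c$, and $c(x,y)\le C(1+|x|^r+|y|^r)$ for a constant $C$, then $V_{c_k}(\mu_k,\nu_k)\to V_c(\mu,\nu)$.
\end{corollary}

Special cases are due to Juillet \cite{Ju16} and to Guo and Ob{\l}\'oj \cite{GuOb19}. The proof in \cite{BaPa22} shows, by an iterative correction of barycenters, that martingale $C$-monotonicity passes to the limit. It then returns to optimality through a measurable version of Lusin's theorem and Griessler's sufficiency theorem \cite{Gr16}. Wiesel \cite{Wi23} independently proved continuity of the value by means of a rearrangement algorithm.

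Beiglb\"ock, Jourdain, Margheriti and Pammer \cite{BJMP22} later showed that every element of $\Pi_M(\mu,\nu)$ is a limit of elements of $\Pi_M(\mu_k,\nu_k)$, even in adapted Wasserstein distance. They reduce to irreducible components, compactify the kernels, correct the barycenters with mass kept in reserve, and finish with the inverse transform martingale coupling. For consequences and extensions see \cite{BJMP23,NeSe21,JoPa23,DeGuNo26}. In higher dimensions stability fails \cite{BrJu22}, although it holds under additional assumptions \cite{MaWi26}.

\subsection{Potential functions and the idea of the proof}\label{sec:idea}

The potential of $p\in\mathcal P_1(\R)$ is the convex function
\[
	u_p(t):=\int|t-y|\,p(dy).
\]
We use the following classical facts, cf.\ \cite{ChWa76}. The third is Strassen's theorem \cite[Theorem 8]{St65} in terms of potentials. The appendix recalls their derivation.
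\begin{enumerate}[label=(P\arabic*)]
	\item\label{P1} If $p$ has mean $m$, then $0\le u_p(t)-|t-m|\le\int|y-m|\,p(dy)$, and $u_p(t)-|t-m|\to0$ as $|t|\to\infty$. Conversely, a convex function $w$ with $w(t)-|t-m|\to0$ as $|t|\to\infty$ is the potential of some $p\in\mathcal P_1(\R)$ with mean $m$. The distribution function of $p$ is $(1+w'_+)/2$.
	\item\label{P2} We have $|u_p-u_q|\le\W_1(p,q)$, and $p(\phi)=\frac12\int\phi''(t)u_p(t)\,dt$ for $\phi\in C_c^\infty(\R)$.
	\item\label{P3} If $u_p\le u_q$, there is a Markov kernel $K$ such that $pK=q$ and $K(y,\cdot)$ has mean $y$ for every $y$.
\end{enumerate}

Suppose that we wish to carry $\gamma\in\Pi_M(\mu,\nu)$ over to nearby marginals in convex order. The gap $G=u_\nu-u_\mu$ is the $\mu$-average of the gaps $g_x=u_{\gamma_x}-|\cdot-x|$. The gap of the new marginals is nonnegative and uniformly close to $G$, hence at least $(G-\epsilon)^+$ for a small $\epsilon$. To fit into it we replace $g_x$ by $(g_x-h(x))^+$, for a suitable small constant $h(x)$. This replaces $u_{\gamma_x}$ by
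\[
	\max\big\{|\cdot-x|,\ u_{\gamma_x}-h(x)\big\},
\]
which is still a potential. Its mean is dictated by the first entry of the maximum, so it can be moved to a nearby point at the price of a slightly larger constant. One application of \ref{P3} then produces the exact second marginal.

Several ingredients have precedents. Maxima and minima in the convex order are used in \cite{BJMP22}, and so is the plan of first reaching a marginal below the target and then applying a martingale kernel. Deng, Guo and Norgilas \cite{DeGuNo26} take the maximum of one potential and a vertical shift of another in order to equalize the means of two marginals. The martingale defect in \eqref{eq:Delta} below comes from \cite{GuOb19,Wi23}, competitors come from \cite{BeJu16}, and restricting an optimizer is a standard device \cite[Theorem 4.6]{Vi09}. What we add is the truncation of the individual kernels at the levels given by Lemma \ref{lem:levels}.

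\subsection{Outline}
Section \ref{sec:approx} carries out the construction just described. Section \ref{sec:stab} deduces Theorem \ref{thm:main} and Corollary \ref{cor:value}. Section \ref{sec:epi} contains remarks which are not needed for these proofs.

\section{On the approximation of martingale couplings}\label{sec:approx}

In this section we fix $\gamma\in\Pi_M(\mu,\nu)$ and a disintegration such that $\gamma_x$ has mean $x$ for every $x$. Set
\[
	g_x(t):=u_{\gamma_x}(t)-|t-x|,\qquad G(t):=\int g_x(t)\,\mu(dx)=u_\nu(t)-u_\mu(t).
\]
These functions of $t$ are continuous. By \ref{P1} they are nonnegative, each $g_x$ vanishes at infinity, and $x\mapsto\|g_x\|_\infty$ is $\mu$-integrable.

\begin{lemma}\label{lem:levels}
	There are Borel functions $h_\epsilon\colon\R\to[0,\infty)$, $\epsilon>0$, such that $\mu(h_\epsilon)\to0$ as $\epsilon\to0$ and
	\begin{equation}\label{eq:levels}
		\int\big(g_x(t)-h_\epsilon(x)\big)^+\,\mu(dx)\le\big(G(t)-\epsilon\big)^+\quad\text{for all }t\in\R.
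	\end{equation}
\end{lemma}

\begin{proof}
	Put
	\[
		h_\epsilon(x):=\sup_{t\in\R}\frac{\epsilon\,g_x(t)}{\max\{\epsilon,G(t)\}}\le\|g_x\|_\infty.
	\]
	The supremum may be taken over rational $t$, so $h_\epsilon$ is Borel. By definition
	\[
		\big(g_x(t)-h_\epsilon(x)\big)^+\le g_x(t)\Big(1-\frac{\epsilon}{\max\{\epsilon,G(t)\}}\Big),
	\]
	and integrating in $x$ gives \eqref{eq:levels}.

	For $\mu$-a.e.\ $x$, the function $g_x$ vanishes on a countable dense subset of $\{G=0\}$, and hence on all of $\{G=0\}$. Fix such an $x$ and $\eta>0$. On the compact set $\{g_x\ge\eta\}$ the function $G$ is positive, thus bounded below by some $\kappa>0$. Therefore $h_\epsilon(x)\le\max\{\eta,\epsilon\|g_x\|_\infty/\kappa\}$. This shows that $h_\epsilon(x)\to0$, and dominated convergence gives $\mu(h_\epsilon)\to0$.
\end{proof}

To handle unbounded costs we will condition couplings on a large square, after which they are only approximately martingales. We therefore allow general barycenters.

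\begin{definition}
	Let $\alpha\in\mathcal P_1(\R^2)$ have marginals $\mu',\nu'$, and write $m_\alpha(x):=\int y\,\alpha_x(dy)$. A competitor of $\alpha$ is a coupling $\beta$ of $\mu'$ and $\nu'$ with $m_\beta=m_\alpha$ $\mu'$-a.e. We also set
	\begin{equation}\label{eq:Delta}
		\Delta(\alpha):=\W_1(\mu',\mu)+\W_1(\nu',\nu)+\int|m_\alpha(x)-x|\,\mu'(dx).
	\end{equation}
\end{definition}

\begin{proposition}\label{prop:approx}
	For every $f\in C_b(\R^2)$ and $\eta>0$ there is $\delta>0$ such that each $\alpha\in\mathcal P_1(\R^2)$ with $\Delta(\alpha)\le\delta$ has a competitor $\beta$ with $|\beta(f)-\gamma(f)|\le\eta$.
\end{proposition}

\begin{proof}
	Let $\epsilon>0$, and let $\alpha$ have marginals $\mu',\nu'$ and satisfy $\Delta(\alpha)\le\epsilon$. Take random variables $X\sim\mu$ and $X'\sim\mu'$ with $\E|X-X'|=\W_1(\mu,\mu')$, and put $Z:=m_\alpha(X')$. Then
	\[
		\E|Z-X|+\W_1(\nu',\nu)\le\epsilon.
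	\]
	Hence $u_{\nu'}(t)-\E|t-Z|$ is at least $G(t)-\epsilon$. It is also nonnegative, by Jensen's inequality for the measures $\alpha_x$. Thus
	\begin{equation}\label{eq:room}
		\E|t-Z|+\big(G(t)-\epsilon\big)^+\le u_{\nu'}(t)\quad\text{for all }t\in\R.
	\end{equation}

	\emph{Construction of $\beta$.} Let $S:=h_\epsilon(X)+|Z-X|$, and consider the random convex function
	\[
		w(t):=\max\big\{|t-Z|,\ u_{\gamma_X}(t)-S\big\}.
	\]
	Since $u_{\gamma_X}(t)=|t-X|+g_X(t)\le|t-Z|+|Z-X|+g_X(t)$, we have
	\begin{equation}\label{eq:sandwich}
		|t-Z|\le w(t)\le|t-Z|+\big(g_X(t)-h_\epsilon(X)\big)^+.
	\end{equation}
	By \ref{P1}, $w$ is the potential of a probability measure $p$ with mean $Z$. The formula for its distribution function shows that $p$ depends measurably on $(X,X')$. The mixture $\E[p]$ has potential $\E[w]$, and $\E[w]\le u_{\nu'}$ by \eqref{eq:sandwich}, \eqref{eq:levels} and \eqref{eq:room}. So \ref{P3} provides a deterministic mean-preserving kernel $K$ with $\E[p]K=\nu'$. Define
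	\[
		q:=pK,\qquad\beta:=\E[\delta_{X'}\otimes q].
	\]
	The marginals of $\beta$ are $\mu'$ and $\E[q]=\nu'$, and $q$ has mean $Z=m_\alpha(X')$ almost surely. Hence $\beta$ is a competitor of $\alpha$.

	\emph{Comparison with $\gamma$.} Jensen's inequality for $K$ gives $u_q\ge w\ge u_{\gamma_X}-S$. For fixed $t$, the random variable $u_q(t)-u_{\gamma_X}(t)+S$ is therefore nonnegative. Its expectation is $u_{\nu'}(t)-u_\nu(t)+\E S\le\epsilon+\E S$. Consequently
	\begin{equation}\label{eq:close}
		\sup_{t\in\R}\,\E\big|u_q(t)-u_{\gamma_X}(t)\big|\le\epsilon+2\,\E S\le3\epsilon+2\mu(h_\epsilon).
	\end{equation}
	As $\gamma=\E[\delta_X\otimes\gamma_X]$, it follows from \ref{P2} that for $\phi\in C_c^\infty(\R^2)$
	\begin{equation}\label{eq:test}
		|\beta(\phi)-\gamma(\phi)|\le\epsilon\,\|\partial_x\phi\|_\infty+\frac{3\epsilon+2\mu(h_\epsilon)}{2}\int\sup_x|\partial_y^2\phi(x,t)|\,dt.
	\end{equation}

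	If the proposition were false, there would be a counterexample $\alpha^n$ for each $\delta=1/n$. By \eqref{eq:test} and Lemma \ref{lem:levels}, the competitors $\beta^n$ constructed with $\epsilon=1/n$ converge to $\gamma$ on $C_c^\infty(\R^2)$. All these measures are probabilities, so they converge weakly. Then $\beta^n(f)\to\gamma(f)$, a contradiction.
\end{proof}

\section{Stability of optimizers}\label{sec:stab}

\begin{proof}[Proof of Theorem \ref{thm:main}]
	Passing to a subsequence, assume that $\pi^k\to\pi$ weakly and that $\pi^k(c_k)<\infty$ for all $k$. Since the marginals converge in $\W_1$, the function $\ell(x,y):=|x|+|y|$ is uniformly integrable under $\{\pi^k\}_k$. The identities $\int\theta(x)(y-x)\,d\pi^k=0$, $\theta\in C_b(\R)$, thus pass to the limit, and $\pi\in\Pi_M(\mu,\nu)$.

	Let $\gamma\in\Pi_M(\mu,\nu)$. We have to show that $\pi(c)\le\gamma(c)$. Fix $M>0$, and take $\delta$ from Proposition \ref{prop:approx} for $f:=\min\{c,2M\}$ and $\eta:=1/M$.

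	\emph{Restriction to a square.} For large $R$ let $B:=[-R,R]^2$ and $\alpha^k:=\pi^k(\,\cdot\mid B)$. By the Kantorovich--Rubinstein formula,
	\[
		\Delta(\alpha)=\sup_{\phi,\psi,\theta}\Big\{\int\big[\phi(x)+\psi(y)+\theta(x)(y-x)\big]\,d\alpha-\mu(\phi)-\nu(\psi)\Big\},
	\]
	where $\phi,\psi$ are $1$-Lipschitz and vanish at $0$, and $\theta$ is Borel with $|\theta|\le1$. The integrand is at most $2\ell$ in absolute value, so
	\[
		\Delta(\alpha^k)-\Delta(\pi^k)\le2\int\ell\,d|\alpha^k-\pi^k|\le2\,\frac{\pi^k(B^c)}{\pi^k(B)}\,\pi^k(\ell)+2\int_{B^c}\ell\,d\pi^k.
	\]
	The right-hand side tends to $0$ as $R\to\infty$, uniformly in $k$. Take any $R$ so large that it is at most $\delta/2$ and that $\pi(B)\ge1/2$. Excluding countably many $R$, we may also assume $\pi(\partial B)=0$. Since $\Delta(\pi^k)\to0$, for all large $k$ we have $\Delta(\alpha^k)\le\delta$, and $\alpha^k$ has a competitor $\beta^k$ with
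	\begin{equation}\label{eq:cheap}
		\beta^k(f)\le\gamma(f)+1/M\le\gamma(c)+1/M.
	\end{equation}
	Replacing $\alpha^k$ by $\beta^k$ in the decomposition $\pi^k=\pi^k|_{B^c}+\pi^k(B)\,\alpha^k$ gives another element of $\Pi_M(\mu_k,\nu_k)$. As $\pi^k$ is optimal and has finite cost,
	\begin{equation}\label{eq:optimal}
		\alpha^k(c_k)\le\beta^k(c_k).
	\end{equation}

	\emph{Passage to the limit.} We have $\alpha^k\to\alpha:=\pi(\,\cdot\mid B)$ weakly. Each $\beta^k$ has the marginals of $\alpha^k$, so it is concentrated on the compact square $B$. Along a subsequence, $\beta^k$ therefore converges weakly to some $\beta$. The marginals of $\beta$ are those of $\alpha$, and so they are bounded by $2\mu$ and $2\nu$. Since $c_k\to c$ uniformly on $B$, \eqref{eq:optimal} and \eqref{eq:cheap} yield $\alpha(c)\le\beta(c)$ and $\beta(f)\le\gamma(c)+1/M$. Moreover,
	\[
		c(x,y)\le f(x,y)+(a(x)-M)^++(b(y)-M)^+.
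	\]
	Altogether,
	\[
		\int_Bc\,d\pi\le\alpha(c)\le\beta(c)\le\gamma(c)+\frac1M+2\mu\big((a-M)^+\big)+2\nu\big((b-M)^+\big).
	\]
	Letting first $R\to\infty$ and then $M\to\infty$, we obtain $\pi(c)\le\gamma(c)$.

	The last assertion of the theorem follows because the original sequence $\{\pi^k\}_k$ is tight.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:value}]
	The set $\Pi_M(\mu_k,\nu_k)$ is nonempty and weakly compact, and $\pi\mapsto\pi(c_k)$ is lower semicontinuous, so there is an optimizer $\pi^k$. The growth bound and the $\W_r$-convergence of the marginals make $c$ uniformly integrable under $\{\pi^k\}_k$. In particular Theorem \ref{thm:main} applies, and every subsequence has a further subsequence converging weakly to an optimizer $\pi$ of the limit problem. Along it, $\pi^k(c_k)\to\pi(c)=V_c(\mu,\nu)$.
\end{proof}

\section{Epilogue}\label{sec:epi}

The proof of Theorem \ref{thm:main} used less than was assumed. It is enough that $c_k\to c$ locally uniformly, and that $\pi^k(c_k)$ is finite for all large $k$.

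We restricted to a square because the hypotheses of the theorem do not force the values to converge.

\begin{example}
	Let $c_k(x,y)=c(x,y)=y^2$, $\mu_k=\mu=\nu=\delta_0$, and
	\[
		\nu_k=(1-k^{-2})\,\delta_0+\tfrac12k^{-2}(\delta_{-k}+\delta_k).
	\]
	Theorem \ref{thm:main} applies, but $V_c(\mu_k,\nu_k)=1$ for all $k$, whereas $V_c(\mu,\nu)=0$.
\end{example}

Estimate \eqref{eq:close} compares conditional laws, and so it gives more than weak convergence.

\begin{remark}
	The approximation theorem of \cite{BJMP22}, for the adapted Wasserstein distance of order one, can be recovered as follows. Let $\gamma\in\Pi_M(\mu,\nu)$, let $\mu_k\to\mu$ and $\nu_k\to\nu$ in $\W_1$, and take any $\alpha^k\in\Pi_M(\mu_k,\nu_k)$. Run the construction of Proposition \ref{prop:approx} with $\epsilon=\Delta(\alpha^k)+1/k$, realizing $X$ and $X'=X_k$ as quantile functions on $(0,1)$. We obtain random measures $q_k$ and couplings $\beta^k\in\Pi_M(\mu_k,\nu_k)$ with kernels $r_k:=\beta^k_{X_k}=\E[q_k\mid X_k]$.

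	For $\phi\in L^1(\mu)$ we have $\E[\phi(X)\mid X_k]\to\phi(X)$ in $L^1$. Indeed, the error is at most $2L\,\E|X-X_k|$ if $\phi$ is $L$-Lipschitz, and Lipschitz functions are dense in $L^1(\mu)$. Taking $\phi(x)=u_{\gamma_x}(t)$ and using \eqref{eq:close}, we get $u_{r_k}(t)\to u_{\gamma_X}(t)$ in $L^1$ for every $t$. Every subsequence has a further subsequence along which this convergence holds almost surely for all rational $t$, and hence locally uniformly. Along it $r_k\to\gamma_X$ weakly by \ref{P2}, and the first absolute moments converge (take $t=0$). Thus $\W_1(r_k,\gamma_X)\to0$ in probability. The upper bounds $u_{r_k}(0)+u_{\gamma_X}(0)$ for these distances are uniformly integrable, so
	\[
		\E\big[\,|X_k-X|+\W_1(\beta^k_{X_k},\gamma_X)\big]\to0.
	\]
	This shows that $\beta^k\to\gamma$ in adapted Wasserstein distance.
\end{remark}

Dimension one enters only through the potentials. On the line they encode the convex order, and the maximum of two convex functions with the right asymptotes is again a potential. By \cite{BrJu22}, Proposition \ref{prop:approx} does not extend to higher dimensions.

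\section{Appendix}

For completeness we derive the classical facts of Section \ref{sec:idea}.

The bounds in \ref{P1} are Jensen's inequality and the triangle inequality. The behavior at infinity follows from
\[
	u_p(t)-(t-m)=2\int(y-t)^+\,p(dy),\qquad u_p(t)+(t-m)=2\int(t-y)^+\,p(dy).
\]
For the converse, $w'_+$ increases from $-1$ to $1$, so $(1+w'_+)/2$ is the distribution function of a probability measure $p$. By Fubini's theorem,
\begin{align*}
	2\int(y-t)^+\,p(dy)&=\int_t^\infty(1-w'_+(s))\,ds=w(t)-(t-m),\\
	2\int(t-y)^+\,p(dy)&=\int_{-\infty}^t(1+w'_+(s))\,ds=w(t)+(t-m).
\end{align*}
Adding and subtracting these identities shows that $u_p=w$ and that $p$ has mean $m$.

Property \ref{P2} holds because $y\mapsto|t-y|$ is $1$-Lipschitz and $\phi(y)=\frac12\int\phi''(t)|t-y|\,dt$.

For \ref{P3}, letting $t\to\pm\infty$ in $u_p\le u_q$ shows that $p$ and $q$ have the same mean. Every convex $\phi\colon\R\to\R$ is an increasing limit of piecewise affine convex functions, and each of these is an affine function plus a finite positive combination of functions $|t-\cdot|$. Hence $p(\phi)\le q(\phi)$ for all convex $\phi$. Strassen's theorem \cite[Theorem 8]{St65} states that $\Pi_M(p,q)$ is then nonempty. Disintegrating one of its elements, and setting $K(y,\cdot)=\delta_y$ on the exceptional null set, gives the kernel $K$.

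\end{document}
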